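\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\ti}{\widetilde}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\uloc}{\mathrm{ul}}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\EQ}[1]{\begin{equation}\begin{split} #1 \end{split}\end{equation}}

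\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}{Definition}

\begin{document}

\title[4D Zakharov system with infinite mass]{Scattering for the 4D Zakharov system below the ground state with infinite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candy and Nakanishi proved that finite mass solutions of the four-dimensional Zakharov system scatter inside the potential well of the ground state, and asked whether finite mass is needed. We prove that the system is globally wellposed in the whole potential well of $\dot H^1\times L^2$, and that scattering holds as soon as the Schr\"odinger datum belongs to $\dot H^s$ for some $s<1/2$. No symmetry is assumed, and the $\dot H^s$ norm may be arbitrarily large. The exponent $1/2$ cannot be increased.
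\end{abstract}

\maketitle

\section{Introduction}

Langmuir waves in a plasma are described by the Zakharov system \cite{Z}, which for unit ion sound speed reads
\[
 i\p_tu-\De u=nu,\qquad \p_t^2n-\De n=-\De|u|^2 .
\]
Here $u$ is the complex envelope of the electric field and $n$ is the real fluctuation of the ion density. We work on $\R^{1+4}$. With $D:=\sqrt{-\De}$ and $N:=n-iD^{-1}\p_tn$, the system becomes
\EQ{\label{Zak}
 i\p_tu-\De u=\re(N)u,\qquad i\p_tN+DN=D|u|^2 .}
It conserves the mass $\|u\|_{L^2}^2$ and the energy
\[
 E_Z(u,N):=\int_{\R^4}\tfrac12|\na u|^2-\tfrac12\re(N)|u|^2+\tfrac14|N|^2\,dx ,
\]
whose natural domain is the homogeneous space $\E:=(\dot H^1\times L^2)(\R^4)$. At low frequencies \eqref{Zak} is approximated by the energy-critical nonlinear Schr\"odinger equation (NLS)
\EQ{\label{NLS} i\p_tu-\De u=|u|^2u .}
The ground state $W(x)=(1+|x|^2/8)^{-1}$ of \eqref{NLS} gives the static solution $(W,W^2)$ of \eqref{Zak}, and the potential well consists of the data $(f,g)$ with
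\EQ{\label{well}
 E_Z(f,g)<E_Z(W,W^2),\qquad \|g\|_{L^2}<\|W^2\|_{L^2}.}

For \eqref{NLS}, all $\dot H^1$ solutions in the corresponding well scatter. This is due to Kenig and Merle \cite{KM} in the radial case and to Dodson \cite{D} in general. For \eqref{Zak} the theory has been developed in the smaller space $H^1\times L^2$. Local wellposedness and small data scattering were proved in \cite{BGHN,CHN1}. Under \eqref{well}, Guo and Nakanishi \cite{GN} obtained scattering for radial data, Candy, Herr and Nakanishi \cite{CHN2} obtained global existence without symmetry, and Candy \cite{C2} reduced scattering to a rigidity statement. Finally Candy and Nakanishi \cite[Theorem 1.1]{CN} proved that \emph{every solution with data in $H^1\times L^2$ satisfying \eqref{well} scatters in $H^1\times L^2$}. They asked whether the condition $f\in L^2$ can be dropped, as it can for \eqref{NLS}. The purpose of this paper is to determine how far it can be relaxed.

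\begin{defn}[Solution]
A \emph{solution} on an interval $I$ is a weakly continuous map $(u,N):I\to\E$ which satisfies \eqref{Zak} in distributions, with $u\in L^2_{loc}(I;B^{3/4}_{4,2}(\R^4))$.
\end{defn}

\begin{thm}[Scattering with infinite mass]\label{thm:main}
Let $(f,g)\in\dot H^1\times L^2$ satisfy \eqref{well}. Then \eqref{Zak} has a unique global solution with $(u,N)(0)=(f,g)$. It belongs to $C(\R;\dot H^1\times L^2)$ and conserves $E_Z$. If moreover $f\in\dot H^s$ for some $0\le s<\frac12$, then $D^{1/2}u\in L^2_tL^4_x(\R^{1+4})$ and there are $(f_\pm,g_\pm)$ such that
\[
 \lim_{t\to\pm\I}\|(e^{it\De}u,e^{-itD}N)-(f_\pm,g_\pm)\|_{(\dot H^s\cap\dot H^1)\times L^2}=0 .
\]
\end{thm}

Scattering for $s=0$ is the theorem of \cite{CN}, which we use in the proof. Theorem \ref{thm:main} admits tails $f\sim|x|^{-\be}$ for all $\be>3/2$, whereas finite mass requires $\be>2$. In particular $W\notin L^2$ lies in $\dot H^s$ for every $s>0$. Thus the data $(cW,c^2W^2)$ scatter for $0<c<1$, and the energy threshold is attained inside the class at $c=1$. The range of $s$ is also optimal, except possibly for the endpoint.

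\begin{thm}[Sharpness of the exponent]\label{thm:sharp}
Let $\frac12<s\le1$. There are arbitrarily small data in $(\dot H^s\cap\dot H^1)\times L^2$ for which $e^{-itD}N(t)$ has no strong limit in $L^2$ as $t\to\I$.
\end{thm}

We do not decide the case $s=1/2$.

The difficulty in Theorem \ref{thm:main} is that no conservation law controls the $\dot H^s$ norm. Hence the induction on mass and energy of \cite{C2} is not available, and neither is the center of mass used in \cite{CN}. We replace mass conservation by the bound
\[
 \sup_t\|u(t)\|_{L^{14/5}}<\I ,
\]
which we derive from Dodson's theorem by a change of variable and a low frequency limit. The use of the Duhamel formula to gain spatial decay goes back to Killip and Visan \cite{KV}. Following an idea of Tao \cite{T2}, we then study the weak limits of a single solution as $t\to\I$, which carry no radiation. Among them we find a precompact one, without any stability theory. If its mass is infinite, the virial identity forces it to move faster than the surrounding mass can follow. It must then leave a trail of mass, and we show that there is not enough mass for such a trail.

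Once $u$ is known to decay locally, scattering is a linear problem. The exponent $1/2$ enters through the sharp low-high bilinear restriction estimate of Candy \cite{C1}, which extends that of Tao \cite{T1}. It reflects a resonance. On the sphere $|\xi|=1$ the two dispersion relations agree, so a very low frequency part of $u$ couples sound and Langmuir waves linearly. For $s>1/2$ this coupling can guide a beam forever. The beam is akin to Yafaev's weakly localized states for time-dependent potentials \cite{Y}, and we construct it by a wave packet expansion as in Hagedorn \cite{H}.

\subsection{Outline}
Section \ref{sec:lin} contains the linear estimates, and Section \ref{sec:flow} constructs the flow on $\E$. The substitute for mass conservation is proved in Section \ref{sec:low}, and the rigidity in Section \ref{sec:rigid}. Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:beam}.

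\subsection{Notation}
We write $\|\cdot\|_p$ for the $L^p(\R^4)$ norm, $L^qL^r:=L^q_tL^r_x$, and $\|f\|_{\uloc}:=\sup_x\|f\|_{L^2(B_1(x))}$. The letters $\la,\mu,\nu$ denote dyadic numbers. The Littlewood--Paley piece $f_\la=P_\la f$ has Fourier support in $\la/2\le|\xi|\le2\la$. We put
\[
 L:=i\p_t-\De,\quad S(t):=e^{-it\De},\quad \cI F(t):=-i\int_{-\I}^tS(t-t')F(t')dt' .
\]
For a solution we set $n:=\re N$, $\rho:=|u|^2$ and $\phi:=D^{-1}\im N\in\dot H^1$, so that
\EQ{\label{hydro} Lu=nu,\qquad \p_tn=\De\phi,\qquad \p_t\phi=n-\rho .}
Let $W_*:=\|W^2\|_2=\|\na W\|_2$. Then $4E_Z(W,W^2)=W_*^2$, and the sharp Sobolev inequality reads $W_*\|f\|_4^2\le\|\na f\|_2^2$. For $0<B<W_*$ let
\[
 \K_B:=\{(f,g)\in\E\mid 4E_Z(f,g)\le B^2,\ \|g\|_2\le W_*\}.
\]
These sets exhaust the well \eqref{well}. The symmetry $(u,N)(t)\mapsto(\bar u,\bar N)(-t)$ will be used to reverse time.

\section{The Schr\"odinger equation with a wave potential}\label{sec:lin}

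This section concerns the linear equation $Lv=mv$, for potentials controlled by
\[
 \|m\|_{\cP}:=\|m\|_{L^\I L^2}+\|\p_tm\|_{L^\I\dot H^{-1}} .
\]
A potential given on an interval is extended to $\R$ by its values at the endpoints. Fix $0<s<1/2$ and $0<\e\le1/20$ with $s+3\e\le1/2$, and let
\[
 w(\la):=\max(\la^s,\la^{3/4}).
\]
Our aim is Theorem \ref{thm:lin}, a Strichartz estimate with the frequency weight $w$.

\subsection{Known estimates}
Besides the endpoint Strichartz estimates \cite{KT}, we use four results. The first is due to Foschi \cite{F} and Vilela \cite{V}:
\EQ{\label{FV}
 \|\cI F\|_{L^2L^r}\lec\|F\|_{L^2L^p}\qquad(3<r<6,\ \tfrac1p=\tfrac12+\tfrac1r).}
The second is the inhomogeneous bilinear estimate of \cite[Section 4]{CHN2}. For $5/3<r\le2$,
\EQ{\label{bil1}
 \|P_\mu(\fy\bar\psi)\|_{L^1L^r}\lec\mu^{2-\frac4r}
 &\big(\|\fy(0)\|_2+\|L\fy\|_{L^2L^{4/3}}\big)\\
 \times&\big(\|\psi(0)\|_2+\|L\psi\|_{L^2L^{4/3}}\big).}
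The third is \cite[Theorem 1.8]{C1}, applied after splitting the supports into a bounded number of pieces. Let $5/3<r\le2$ and $\nu\le2^{-6}\la$. If $\fy,\psi$ are $\ell^2$-valued free Schr\"odinger waves with Fourier supports in $|\xi|\le4\nu$ and $\la/4\le|\xi|\le4\la$ respectively, then
\EQ{\label{bil2}
 \big\||\fy||\psi|\big\|_{L^1L^r}\lec\nu^{3-\frac5r}\la^{\frac1r-1}\|\fy(0)\|_2\|\psi(0)\|_2 .}
The last is contained in the uniform Strichartz estimate \cite[Theorem 6.1]{CHN2}. If $\|g\|_2\le B<W_*$, and $v\in L^2(I;L^4)$ solves $Lv=\re(e^{itD}g)v+F$ and vanishes at some time in $I$, then
\EQ{\label{unif}
 \|v\|_{L^2(I;B^{3/4}_{4,2})}\le C_B\|F\|_{L^2(I;B^{3/4}_{4/3,2})}.}

\subsection{Function spaces}
A \emph{step wave} is a function $\psi=\sum_k1_{I_k}(t)S(t)\psi_k$ with disjoint intervals $I_k$, and we put $[\psi]:=(\sum_k\|\psi_k\|_2^2)^{1/2}$. These are multiples of the $U^2$ atoms of \cite{KoT}. If the Fourier support of $\psi$ is in $|\xi|\le4\la$, then
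\EQ{\label{step}
 \la^{-1}\|\psi\|_{L^2L^\I}\lec\|\psi\|_{L^2L^4}\lec[\psi],}
and we define
\[
 [\psi]_\la:=[\psi]^{1-\e}\big(\la^{-1}\|\psi\|_{L^2L^\I}\big)^\e .
\]
With $\psi,\psi_j$ ranging over such step waves, let
\[
 \|v\|_{A_\la}:=\inf_{v=\sum\psi_j}\sum_j[\psi_j]_\la,\qquad
 \|F\|_{A_\la^*}:=\sup_{[\psi]_\la\le1}\Big|\iint F\bar\psi\Big| .
\]
By \eqref{step}, $A_\la$ is a Banach space embedded in $L^2L^\I$. Set $X_\la:=A_\la\cap L^2L^4$ and
\[
 \|v\|_{\dot X}^2:=\sum_{\la\in2^\Z}w(\la)^2\|v_\la\|_{X_\la}^2 .
\]
We write $\|v\|_{w,Y}$ for the same sum with another norm $Y$ in place of $X_\la$. The space $X$ is defined likewise with the inhomogeneous decomposition, in which $\la\ge1$ and $P_1$ is replaced by $P_{\le1}$. The estimates below hold for both decompositions unless one is specified. Multiplication by $1_I(t)$ does not increase these norms, and $\|1_{[T,\I)}v\|_{\dot X}\to0$ as $T\to\I$ by dominated convergence. Also $\|S(t)f_\la\|_{X_\la}\lec\|f_\la\|_2$.

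\begin{lem}\label{lem:Duh}
For $F\in L^2L^{4/3}$ we have
\[
 \|\cI F_\la\|_{X_\la\cap L^\I L^2}\lec\min\big(\|F_\la\|_{L^2L^{4/3}},\|F_\la\|_{A_\la^*}\big).
\]
\end{lem}

\begin{proof}
By scaling let $\la=1$. Write $F$ for $F_1$, and let $P:=P_{\le2}$. Decompose $\{t'<t\}$ into dyadic Whitney squares, and let $\cI_j$ be the part of $\cI$ coming from the squares of side $2^j$, on which $t-t'\sim2^j$. Then $\cI F=\sum_j\cI_jF$, and $\cI_j$ and $\cI_j^*$ produce step waves. By duality and \eqref{step},
\EQ{\label{Ij}
 [\cI_jF]+\|\cI F\|_{L^\I L^2}\lec\min\big(\|F\|_{L^2L^{4/3}},\|F\|_{A_1^*}\big).}
The dispersive estimate shows that $\cI_jP$ and $\cI_j^*P$ map $L^2L^1$ to $L^2L^\I$ with norm $\lec2^{-|j|}$. By \eqref{step} and Cauchy--Schwarz in time, they map $L^2L^2$ to $L^2L^\I$ with norm $\lec2^{j/2}$. Interpolation gives $\|\cI_jF\|_{L^2L^\I}\lec2^{-|j|/4}\|F\|_{L^2L^{4/3}}$. Hence $\sum_j[\cI_jF]_1\lec\|F\|_{L^2L^{4/3}}$, which together with the endpoint Strichartz estimate proves the first bound.

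For $G\in L^2L^1$ we have $[\cI_j^*PG]\lec\|G\|_{L^2L^1}$ by duality, and so $[\cI_j^*PG]_1\lec2^{-\e|j|}\|G\|_{L^2L^1}$. Pairing with $F$ gives $\|\cI_jF\|_{L^2L^\I}\lec2^{-\e|j|}\|F\|_{A_1^*}$. With \eqref{Ij} this yields $\sum_j[\cI_jF]_1\lec\|F\|_{A_1^*}$. Finally, the first part of the proof also gives $\sum_j[\cI_j^*PG]_1\lec\|G\|_{L^2L^{4/3}}$. Pairing with $F$ shows $\|\cI F\|_{L^2L^4}\lec\|F\|_{A_1^*}$.
\end{proof}

\subsection{Low-high interactions}
The second part of the next lemma will handle low frequencies of infinite mass on bounded time intervals.

\begin{lem}\label{lem:tri}
{\rm(i)} If $\nu\le2^{-6}\la$, then
\[
 \Big|\iint m\,v_\nu\overline{v'_\la}\Big|\lec\frac{w(\nu)}{w(\la)}\Big(\frac\nu\la\Big)^\e\|m\|_\cP\|v_\nu\|_{A_\nu}\|v'_\la\|_{A_\la}.
\]
{\rm(ii)} Let $|I|\le1$ and $\la\ge2^6$. Let $a$ have Fourier support in $|\xi|\le2$, and put $\|a\|_\cL:=\|a\|_{L^\I(I;L^4)}+\|\p_ta\|_{L^\I(I;L^4)}$. Then $1_IP_\la(ma)=F'_\la+F''_\la$ with $F',F''\in L^2L^{4/3}$ and
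\[
 \|F'_\la\|_{A_\la^*}+\|F''_\la\|_{L^2L^{4/3}}\lec\la^{-1+2\e}\|m\|_\cP\|a\|_\cL .
\]
\end{lem}

\begin{proof}
(i) We may replace $v_\nu,v'_\la$ by step waves $\fy,\psi$ with supports as in \eqref{bil2} and $[\fy]_\nu=[\psi]_\la=1$. Let $r:=2(1-\e)$, so that
\EQ{\label{interp}
 \|G\|_{L^1L^2}\le\|G\|_{L^1L^r}^{1-\e}\|G\|_{L^1L^\I}^\e .}
A step wave is pointwise dominated by the $\ell^2$-valued wave $(S(t)\psi_k)_k$. So we may use \eqref{bil2} for the first factor and H\"older's inequality for the second. This gives
\EQ{\label{half}\|\fy\bar\psi\|_{L^1L^2}\lec(\nu/\la)^{1/2-2\e}.}
This suffices if $\la\le1$.

For $\la>1$, let $Q$ be a smooth cut-off to the time frequencies $|\tau|\le\la^2/100$, and let $Q^\perp:=S(t)(1-Q)S(-t)$. The step function $y:=S(-t)\psi$ satisfies $\|y(\cdot+t')-y\|_{L^2L^2}^2\le4|t'|[\psi]^2$. Hence
\EQ{\label{mod}\|Q^\perp\psi\|_{L^2L^2}\lec\la^{-1}[\psi],}
and likewise for $\fy$. The function $(1-Q^\perp)\psi$ is an average of step waves, so its $L^2L^4$ norm is $\lec[\psi]$. By the supports in $\tau$, $Q$ annihilates $(1-Q^\perp)\fy\cdot\overline{(1-Q^\perp)\psi}$. Let $\frac1b=\frac1r-\frac12$ and $\frac1{b_1}=\frac1r-\frac14$. The H\"older and Bernstein inequalities give
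\begin{align*}
 \|Q(\fy\bar\psi)\|_{L^1L^r}
 &\lec\|\fy\|_{L^2L^b}\|Q^\perp\psi\|_{L^2L^2}+\|Q^\perp\fy\|_{L^2L^{b_1}}[\psi]\\
 &\lec\la^{-1}\nu^{3-4/r}[\fy][\psi].
\end{align*}
By \eqref{interp}, $\|Q(\fy\bar\psi)\|_{L^1L^2}\lec(\nu/\la)^{1-2\e}$. Only the frequencies $\mu\sim\la$ of $m$ contribute to the integral, and $\|(1-Q)m_\mu\|_{L^\I L^2}\lec\la^{-1}\|m\|_\cP$ for these. With \eqref{half} we obtain
\[
 \Big|\iint m\fy\bar\psi\Big|\lec\big((\nu/\la)^{1-2\e}+\la^{-1}(\nu/\la)^{1/2-2\e}\big)\|m\|_\cP .
\]
This suffices, since $w(\la)/w(\nu)\le\min\big((\la/\nu)^{3/4},\la(\la/\nu)^s\big)$.

(ii) Normalize $\|m\|_\cP=\|a\|_\cL=1$, and extend $a$ to $\R$ with comparable bounds and support in an interval of length $3$. Take $F':=1_IQ(ma)$ and $F'':=1_I(1-Q)(ma)$. Then
\[
 \|F''_\la\|_{L^2L^{4/3}}\lec\la^{-2}\|\p_tP_\la(ma)\|_{L^2L^{4/3}}\lec\la^{-1}.
\]
For a step wave $\psi$ we have $Q(1_I\psi_\la)=QQ^\perp(1_I\psi_\la)$. Interpolating \eqref{mod} with the $L^2L^\I$ norm gives
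\[
 \|Q(1_I\psi_\la)\|_{L^2L^{2/(1-\e)}}\lec\la^{-1+2\e}[\psi]_\la .
\]
Since $\|ma\|_{L^2L^{2/(1+\e)}}\lec1$, the bound on $F'_\la$ follows.
\end{proof}

Given an interval $I$ and a dyadic $K\ge2^6$, define
\[
 \T_mv:=\cI(1_Imv),\qquad \T'v:=\sum_\la\sum_{\nu\le\la/K}P_\la\T_mv_\nu,\qquad\T'':=\T_m-\T' .
\]

\begin{cor}\label{cor:T}
Let $Y$ be $\dot X$ or $X$, and let $\|m\|_\cP\le1$. Then $\T''v=\cI F$ for some $F$ supported in $I$, and
\begin{gather}
 \|\T'v\|_Y\lec K^{-\e}\|1_Iv\|_Y,\qquad \|F\|_{w,L^2L^{4/3}}\le C_K\|1_Iv\|_{w,L^2L^4},\label{split}\\
 \|\T_mv\|_Y+\|\T_mv\|_{w,L^\I L^2}\lec\|1_Iv\|_Y,\label{Tbd}\\
 \Big|\int_I\!\int(Dm_\la)\,v\overline{v'}\,dxdt\Big|\lec\la w(\la)^{-2}\|1_Iv\|_Y\|1_Iv'\|_Y .\label{wave}
\end{gather}
\end{cor}

\begin{proof}
The bound on $\T'$, which also holds in $\|\cdot\|_{w,L^\I L^2}$, follows from Lemmas \ref{lem:Duh} and \ref{lem:tri}(i). The bound on $F$ follows from $\|mv_\nu\|_{L^2L^{4/3}}\le\|v_\nu\|_{L^2L^4}$, because $w(\la)/w(\nu)\le C_K(\la/\nu)^s$ for $\nu>\la/K$. Taking $K=2^6$ gives \eqref{Tbd}.

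In \eqref{wave}, decompose $v$ and $v'$ dyadically. If both frequencies are at least $2^{-10}\la$, use H\"older's inequality with $L^2L^4$ twice. Otherwise the larger one is $\sim\la$, and Lemma \ref{lem:tri}(i) applies to $Dm_\la$.
\end{proof}

Note that $\la w(\la)^{-2}=\min(\la^{1-2s},\la^{-1/2})$ is summable over $\la\in2^\Z$.

\subsection{Large potentials}
We call $m$ \emph{$\eta$-dispersed on $I$} if $m=m'+m''$ with
\[
 \|m'\|_{L^\I(I;L^2)}+\sum_{\mu\in2^\Z}\big(\mu^{-2}\|m''_\mu\|_{L^\I(I\times\R^4)}\big)^{1/7}\le\eta .
\]

\begin{thm}\label{thm:lin}
{\rm(i)} Let $\|m\|_\cP\le2W_*$, and let $m$ be $\eta$-dispersed on $I$ with $\eta\le1$. Then $\T_m^2$ has norm $\lec\eta$ on $L^2L^4$. If $\eta$ is small enough, then $1-\T_m$ is invertible on $L^2L^4$ and on $\dot X$, with uniform bounds.

{\rm(ii)} For $B<W_*$ there is $\eta_B>0$ with the following property. If $I$ is bounded, $\|g\|_2\le B$, and $\|m-\re e^{itD}g\|_\cP\le\eta_B$ on $I$, then
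\[
 \|v\|_X\le C_B\|(1-\T_m)v\|_X\qquad(v\in X).
\]
\end{thm}

\begin{proof}
(i) We have $\mu^{-2/7}\|m''_\mu\|_{7/3}\le\|m''_\mu\|_2^{6/7}(\mu^{-2}\|m''_\mu\|_\I)^{1/7}$. Apply \eqref{bil1} with $r=7/4$ to $\cI F$ and $\cI^*G$, and treat $m'$ by H\"older's inequality. By duality,
\EQ{\label{small}\|\T_m\cI F\|_{L^2L^4}\lec\eta\|F\|_{L^2L^{4/3}} .}
This proves the claims on $L^2L^4$. Applying \eqref{small} to each $F_\nu$ in \eqref{split}, we get $\|(\T'')^2v\|_{w,L^2L^4}\le C_K\eta\|v\|_{\dot X}$. Using \eqref{split} once more, $(\T'')^3$ has norm at most $C_K\eta$ on $\dot X$. Hence $\T_m^3$ has norm at most $CK^{-\e}+C_K\eta$, which is less than $1/2$ if $K$ is large and then $\eta$ is small.

(ii) By \eqref{Tbd} we may assume $m=\re e^{itD}g$. Fix $K$ so that $\T'$ has norm at most $1/2$ on $X$. Let
\[
 v_1:=(1-\T')^{-1}(1-\T_m)v,\qquad v_2:=v-v_1 .
\]
Then $(1-\T_m)v_2=\T''v_1$. So \eqref{split} and \eqref{unif} give $\|1_Iv_2\|_{w,L^2L^4}\le C_B\|v_1\|_X$. Since $v_2=(1-\T')^{-1}\T''(v_1+v_2)$, \eqref{split} and Lemma \ref{lem:Duh} give $\|v_2\|_X\le C_B\|v_1\|_X$.
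\end{proof}

\section{The flow in the homogeneous energy space}\label{sec:flow}

Here we prove the first half of Theorem \ref{thm:main}, in the following form.

\begin{thm}[Global wellposedness]\label{thm:flow}
Each datum $(f,g)\in\K_B$ has a unique global solution, which stays in $\K_B$ and conserves $E_Z$. The flow $\R\times\K_B\to\K_B$ is continuous for the strong topology of $\E$, and also for the weak topology. Moreover $u-S(t)f\in C(\R;H^1)$, and for $|I|\le1\le\la$,
\EQ{\label{smooth}
 \Big\|\int_Ie^{-itD}D\rho_\la\,dt\Big\|_2\le C_B\la^{-1/2}.}
\end{thm}

By \cite{CHN1,CHN2}, data in $H^1\times L^2$ satisfying \eqref{well} have a unique global solution in $C(\R;H^1\times L^2)$ with $u\in L^2_{loc}W^{1/2,4}$. It conserves $E_Z$ and preserves $H^\I\times H^\I$. Hence for finite mass the above flow is the usual one. We begin with the variational facts, cf.~\cite{GN}.

\begin{lem}\label{lem:var}
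On $\K_B$ we have $\|\na f\|_2\le B$ and $\|g\|_2\le B$. The set $\K_B$ is weakly compact, and $E_Z$ is weakly lower semicontinuous on it. A weakly convergent sequence in $\K_B$ converges strongly if its energies converge to the energy of the limit.
\end{lem}

\begin{proof}
Let $x:=\|\na f\|_2$ and $y:=\|g\|_2\le W_*$. By Sobolev's inequality,
\EQ{\label{coer}4E_Z(f,g)\ge2x^2(1-y/W_*)+y^2 .}
So $y\le B$. If $x\ge W_*$, the right side is at least $W_*^2$, which is impossible. If $x<W_*$, it is at least $x^2+(x-y)^2$, so $x\le B$.

Let $(f_k,g_k)\weakto(f,g)$. By Rellich's theorem, $\bar f(f_k-f)\to0$ and $|f_k-f|^2\weakto0$ in $L^2$. Therefore
\[
 E_Z(f_k,g_k)=E_Z(f,g)+E_Z(f_k-f,g_k-g)+o(1).
\]
As $\limsup\|g_k-g\|_2\le B$, the remaining claims follow from \eqref{coer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
\emph{Step 1: Estimates for an arbitrary solution.}
Let $(u,N)$ be a solution on $I=[0,\tau]$ with $\tau\le1$. Constants may depend on its bound in $\E$. Put $a:=P_{\le1}u$ and $h:=u-a$. The equations give $\|N\|_\cP+\|a\|_\cL\lec1$. Extending $h$ as a free wave outside $I$, we have
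\[
 h=h_0+\T_nh,\qquad h_0:=S(t)h(0)+\cI1_I\big(na-P_{\le1}(nu)\big).
\]
Lemmas \ref{lem:Duh} and \ref{lem:tri}(ii) give $\|h_0\|_X\lec1$. We also have $\T''h\in X$ by \eqref{split} and the definition of a solution. For each dyadic $M$, Lemma \ref{lem:Duh} gives $h_{\le M}\in X$, and
\[
 h_{\le M}=P_{\le M}(h_0+\T''h+\T'h_{\le M}).
\]
For large $K$ the last term can be absorbed, so $h\in X$.

Now we test against free waves with $L^2$ data, which have finite $\cP$ norm. Use \eqref{wave} for $h$ and Lemma \ref{lem:tri}(ii) for $a$. For $v\in X$, an interval $I'\subset I$ and $\la\ge2^{10}$ we obtain
\EQ{\label{locwave}
 \Big\|\int_{I'}e^{-itD}DP_\la(u\bar v)\,dt\Big\|_2\lec\la^{-1/2}(1+\|1_Ih\|_X)\|1_Iv\|_X .}
The same holds with $\bar uv$ or $h\bar v$ in place of $u\bar v$. Since $\rho=|a|^2+u\bar h+\bar uh-|h|^2$, and $\rho$ is bounded in $L^2$, it follows for $M\ge2^{10}$ that
\EQ{\label{close}
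 \|N-e^{itD}N(0)\|_{L^\I(I;L^2)}\lec M\tau+M^{-1/2}(1+\|1_Ih\|_X)^2 .}
Because $\p_tn=-D\im N$, the left side controls the $\cP$ norm of $n-\re e^{itD}N(0)$.

\emph{Step 2: Uniqueness.}
Let $(u,N)$ and $(u',N')$ be solutions with the same data in $\K_B$, and let $v:=u-u'$, extended freely outside $I$. Step 1 and Lemma \ref{lem:Duh} show that $v\in X$, and
\[
 (1-\T_n)v=\cI\big(1_I(n-n')u'\big).
\]
By \eqref{close}, Theorem \ref{thm:lin}(ii) applies to $n$ if $\tau$ is small. With \eqref{Tbd} and Lemma \ref{lem:tri}(ii), it gives $\|v\|_X\lec\|N-N'\|_{L^\I(I;L^2)}$. On the other hand $\rho-\rho'=u\bar v+\overline{u'}v$. Using \eqref{locwave} for $\la>M$ and H\"older's inequality for $\la\le M$, we get
\[
 \|N-N'\|_{L^\I(I;L^2)}\lec(M\tau^{1/2}+M^{-1/2})\|v\|_X .
\]
The constants do not increase as $\tau$ decreases, so the solutions agree for short time.

\emph{Step 3: Uniform bounds.}
Consider an $H^\I$ solution in $\K_B$. As long as the left side of \eqref{close} is at most $\eta_B/2$, Theorem \ref{thm:lin}(ii) gives $\|h\|_X\le C_B$. Choose $M$ large and then $\tau$ small, depending only on $B$. Then \eqref{close} improves the assumed bound, so by continuity $\|h\|_X\le C_B$ on every interval of length $\tau$. This proves \eqref{smooth}, and also $\|u\|_{L^2(I;B^{3/4}_{4,2})}\le C_B$ for all $|I|\le1$.

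\emph{Step 4: Passage to the limit.}
Take any sequence of global solutions in $\K_B$ obeying the bounds of Step 3. Their time derivatives are bounded in $\dot H^{-1}$, so a subsequence converges weakly in $\E$, locally uniformly in $t$. By Rellich's theorem the limit is a solution, and it obeys the same bounds.

Approximating $(f,g)$ strongly by $H^\I$ data, with a slightly larger $B$, we obtain a global solution. It satisfies $E_Z(u,N)(t)\le E_Z(f,g)$ by Lemma \ref{lem:var}, and it is unique by Step 2. Restarting at time $t$ gives the reverse inequality. The same compactness, together with uniqueness, gives weak continuity of the flow. Strong continuity then follows from energy conservation and Lemma \ref{lem:var}. Finally $u-S(t)f\in C(\R;L^2)$ because $nu\in L^\I L^{4/3}$.
\end{proof}

\section{A substitute for mass conservation}\label{sec:low}

The result of this section controls the low frequencies uniformly in time.

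\begin{thm}[Uniform spatial decay]\label{thm:low}
Let $(f,g)\in\K_B$ with $f\in\dot H^{1/2}$. Then
\[
 \sup_{t\ge0,\ \tau\in\R}\|S(\tau)u(t)\|_p<\I\qquad(\tfrac{14}5\le p\le4).
\]
\end{thm}

The energy only places $nu$ in $L^{4/3}$, for which the dispersive decay is not integrable. We gain integrability by changing the unknown. From \eqref{hydro},
\EQ{\label{gauge}
 &L(u+i\phi u)=G_1+\na\cdot G_2,\\
 &G_1:=\rho u+i\phi nu-i\na\phi\cdot\na u,\qquad G_2:=-iu\na\phi .}
This is a direct computation for $H^\I$ solutions, and it extends by strong continuity of the flow. The energy bounds $\phi u$ in $L^2$ and $G_1-\rho u$ in $L^1$. The remaining term $\rho u$ is the nonlinearity of \eqref{NLS}.

\subsection{Weak solutions of NLS}
Dodson's theorem \cite{D} states the following. If $U_0\in\dot H^1$ satisfies $E_Z(U_0,|U_0|^2)<W_*^2/4$ and $\|\na U_0\|_2<W_*$, then the strong solution of \eqref{NLS} is global and scatters in $\dot H^1$. It depends continuously on $U_0$ by the local theory.

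\begin{lem}\label{lem:weak}
Let $U:\R\to\dot H^1$ be a weakly continuous distributional solution of \eqref{NLS}, with $(U(t),|U(t)|^2)\in\K_B$ for all $t$. Then $U$ is a strong solution, and hence scatters.
\end{lem}

\begin{proof}
Suppose $U$ is strongly continuous at $t_0$, and let $U'$ be the strong solution with $U'(t_0)=U(t_0)$. Near $t_0$, the function $|U|^2+|U'|^2$ is the sum of a bounded function and one that is small in $L^\I L^2$. The endpoint Strichartz estimate for $U-U'$ then gives $U=U'$ near $t_0$.

Thus the set $\Sigma$ of discontinuities is closed. On the closure of each complementary interval, $U$ agrees with a global strong solution. Suppose $\Sigma\ne\emptyset$. By Baire's theorem, the lower semicontinuous function $\|\na U\|_2$ restricted to $\Sigma$ has a point of continuity $t_0$. Then $U|_\Sigma$ is strongly continuous at $t_0$. For $t\notin\Sigma$, $U(t)$ is the strong evolution of $U(t')$ for some $t'\in\Sigma$ between $t_0$ and $t$. By continuous dependence, $U$ is strongly continuous at $t_0$, a contradiction.
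\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}
By Sobolev's inequality, $S(t)f$ is bounded in $L^p$ for $14/5\le p\le4$. Hence Theorem \ref{thm:flow} shows that
\[
 \Lambda(t):=1+\sup_{0\le t'\le t}\|u(t')\|_3
\]
is finite. For $\mu\le1$ we have on $[0,t]$
\[
 \|P_\mu(G_1+\na\cdot G_2)\|_{5/4}\lec\mu^{4/5}\|G_1\|_1+\mu\|u\|_{10/3}\lec\mu^{4/5}\Lambda(t)^3 .
\]
At frequency $\mu$, the norm of $S(t'):L^{5/4}\to L^5$ is $\lec\min(\mu^{12/5},|t'|^{-6/5})$, whose integral over $\R$ is $\sim\mu^{2/5}$. Let $d:=S(\tau)(u(t)-S(t)f)$. The Duhamel formula for \eqref{gauge}, with Bernstein's inequality for $\phi u$, gives $\|d_\mu\|_5\lec\mu^{6/5}\Lambda(t)^3$. Interpolating with $\|d_\mu\|_2\lec\mu^{-1}$, we obtain for all $\mu$
\EQ{\label{dmu}
 \|d_\mu\|_p\lec\mu^{1-4/p}\min\big(1,\mu\Lambda(t)^3\big)^{\frac{10}3(\frac12-\frac1p)} .}
For $p=14/5$ the total power of $\mu$ is $1/21$ at low frequency and $-3/7$ at high frequency. So it suffices to prove that $\Lambda$ is bounded.

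If not, there are $t_k$ with $\Lambda_k:=\Lambda(t_k)\to\I$ and $\|u(t_k)\|_3\ge\Lambda_k/2$. For $p=3$ the right side of \eqref{dmu} equals $\Lambda_k\min(y^{-1/3},y^{2/9})$ with $y=\mu\Lambda_k^3$. Hence there are $\mu_k\sim\Lambda_k^{-3}$ with $\|u_{\mu_k}(t_k)\|_3\gec\mu_k^{-1/3}$. Since $\|u_{\mu_k}\|_2\lec\mu_k^{-1}$, there are $x_k$ with $|u_{\mu_k}(t_k,x_k)|\gec\mu_k$. Define
\[
 (U_k,n_k,\phi_k)(t,x):=(\mu_k^{-1}u,\mu_k^{-2}n,\phi)(t_k+\mu_k^{-2}t,x_k+\mu_k^{-1}x),
\]
and let $\tau_k:=\mu_k^2t_k$. These functions satisfy $LU_k=n_kU_k$ and \eqref{gauge}. Moreover
\[
 \|n_k\|_2\le B,\qquad \|\na\phi_k\|_2\le B\mu_k\to0,\qquad \sup_{-\tau_k\le t\le0}\|U_k(t)\|_3\lec1 .
\]
We also have $(U_k,|U_k|^2)\in\K_B$, because $E_Z(u,|u|^2)\le E_Z(u,N)$. Along a subsequence, $U_k\weakto U$ in $\dot H^1$, locally uniformly in time, and $P_1U(0,0)\neq0$. All terms of \eqref{gauge} containing $\phi_k$ vanish in the limit. So $U$ solves \eqref{NLS}, and Lemma \ref{lem:weak} applies.

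Now $\|S(t)U_k(-\tau_k)\|_3\lec\mu_k^{1/3}\to0$ uniformly in $t$. If $\tau_k$ has a bounded subsequence, then $U$ vanishes at some time, so $U=0$. Otherwise $\tau_k\to\I$. Since $n_kU_k$ is bounded in $L^{6/5}$ on $[-\tau_k,0]$, the Duhamel formula on $[-\tau_k,-T]$ gives in the limit
\[
 \|S(T)U(-T)\|_6\lec\int_T^\I t^{-4/3}dt\to0\qquad(T\to\I).
\]
So the scattering state of $U$ at $-\I$ is zero, and again $U=0$. This contradiction proves the theorem. \qed

\subsection{Decay of the Duhamel terms}
The gain in integrability makes the influence of the remote past small.

\begin{cor}\label{cor:past}
Under the assumptions of Theorem \ref{thm:low}, let $u^\flat:=u-S(t)f$ and $N^\flat:=N-e^{itD}g$. Uniformly for $t\ge0$ and $\tau>0$,
\begin{align}
 \|S(\tau)u^\flat(t)\|_6&\lec\tau^{-1/3},\label{pastS}\\
 \la^{-2}\|e^{i\tau D}N^\flat_\la(t)\|_\I&\lec\la^{3/7}\LR{\la\tau}^{-1/14},\label{pastW}\\
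 \la^{-2}\|N^\flat_\la(t)\|_\I&\lec\min(\la^{3/7},\la^{-1/2}).\label{ends}
\end{align}
\end{cor}

\begin{proof}
The first bound holds because $nu\in L^\I L^{6/5}$. For the wave equation we use
\EQ{\label{wdisp}
 \|e^{itD}F_\la\|_\I\lec\la^{4/q}\LR{\la t}^{-3(\frac1q-\frac12)}\|F\|_q\qquad(1\le q\le2).}
Since $\|\na\rho\|_{7/6}\lec\|\na u\|_2\|u\|_{14/5}\lec1$, the case $q=7/6$ gives \eqref{pastW}, also for $\tau=0$.

It remains to prove \eqref{ends} for $\la\ge1$. The part of the Duhamel integral over $t'\ge t-1$ is handled by \eqref{smooth} and Bernstein's inequality. For the rest, let $a:=P_{\le\la/16}u$ and $h:=u-a$. As in \cite{OT}, we use the equation in the form
\[
 h=\De^{-1}\big(i\p_th-P_{>\la/16}(nu)\big).
\]
This gives $\rho_\la=P_\la(\p_t\rho'+\rho'')$, where
\begin{align*}
 \rho'&:=2\re(i\bar a\De^{-1}h),\\
 \rho''&:=|h|^2-2\re\big(i\p_t\bar a\,\De^{-1}h+\bar a\De^{-1}P_{>\la/16}(nu)\big).
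\end{align*}
We have $\|h\|_2\lec\la^{-1}$ and $\|\p_ta\|_2\lec\la$, so $\|\rho'\|_{7/6}\lec\la^{-3}$ and $\|\rho''\|_1\lec\la^{-2}$. Integrate the term $\p_t\rho'$ by parts and apply \eqref{wdisp}. The integral over $0\le t'\le t-1$ is then bounded in $L^\I$ by $C(\la^{19/14}+\la^{3/2})$.
\end{proof}

\section{The virial argument without finite mass}\label{sec:rigid}

We now exclude precompact solutions, assuming an $L^3$ bound in place of finite mass.

\begin{thm}[Rigidity]\label{thm:rigid}
There is no solution in $\K_B$ admitting a map $c:[0,\I)\to\R^4$ such that $\{(u,N)(t,\cdot+c(t))\mid t\ge0\}$ is precompact in $\E$ and
\[
 \inf_{t\ge0}\|u(t)\|_{L^2(B_1(c(t)))}>0,\qquad\sup_{t\ge0}\|u(t)\|_3<\I .
\]
\end{thm}

Throughout this section we suppose that such a solution exists, and we let constants depend on it. The proof is based on the nondecreasing function
\[
 \fm(R):=\inf_{t\ge0}\|u(t)\|_{L^2(B_R(c(t)))}.
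\]

\subsection{Growth of the local mass}
The point of the following upper bound is that $6/13<1/2$.

\begin{lem}\label{lem:mass}
As $R\to\I$, we have $\fm(R)\to\I$ and $\fm(R)\lec R^{6/13}$.
\end{lem}

\begin{proof}
If $\fm$ is bounded, choose $t_k$ with $\|u(t_k)\|_{L^2(B_k(c(t_k)))}$ bounded. A subsequence of $(u,N)(t_k,\cdot+c(t_k))$ converges strongly to a datum in $H^1\times L^2$. By continuity of the flow, its solution satisfies $\inf_{t\ge0}\|\ti u(t)\|_4>0$. This contradicts the scattering theorem of \cite{CN}.

For $\mu\le1$, the terms in \eqref{gauge} satisfy
\[
 \|P_\mu(G_1+\na\cdot G_2)\|_{14/11}+\|P_\mu(\phi u)\|_{7/2}\lec\mu^{6/7}.
\]
Apply \eqref{FV} with $r=7/2$ on $[0,T]$. The free evolution of $P_\mu(u+i\phi u)(0)$ tends to zero in $L^\I$. Hence H\"older's inequality on the ball gives
\[
 \limsup_{T\to\I}\Big(\frac1T\int_0^T\|u_\mu(t)\|_{L^2(B_R(c(t)))}^2dt\Big)^{1/2}\lec(R\mu)^{6/7}.
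\]
Sum this over $\mu_1<\mu\le\mu_0$. Use $\|u_{>\mu_0}\|_2\lec\mu_0^{-1}$ and $\|u_{\le\mu_1}\|_\I\lec\mu_1$, and let $\mu_1\to0$. We obtain $\fm(R)\lec(R\mu_0)^{6/7}+\mu_0^{-1}$. Now take $\mu_0\sim R^{-6/13}$.
\end{proof}

\subsection{Localized mass and virial}
Let $J:=\im(\bar u\na u)$. For $H^\I$ solutions, \eqref{hydro} gives
\begin{gather*}
 \p_t\rho=2\na\cdot J,\qquad \p_t(n\phi)=\phi\De\phi+n^2-n\rho,\\
 \p_t(J_j+n\p_j\phi)=\sum_k\p_k\big(2\re\p_j\bar u\p_ku+\p_j\phi\p_k\phi\big)
 +\tfrac12\p_j\big(n^2-|\na\phi|^2-2n\rho-\De\rho\big).
\end{gather*}
These extend to all solutions, in distributions, by continuity of the flow. Fix $\chi\in C_0^\I(B_2(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_1(0)$, and let $\chi_R:=\chi(\cdot/R)$. The first identity implies, for every $y\in\R^4$,
\EQ{\label{Lip}
 \big|\|\chi_R(\cdot-y)u(t)\|_2-\|\chi_R(\cdot-y)u(t')\|_2\big|\le C_1|t-t'|/R .}
As a variant of the virial functionals in \cite{GN,CN}, let
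\[
 V_R:=-\int\chi_R\big[x\cdot(J+n\na\phi)+2n\phi\big]dx .
\]
The other two identities give
\EQ{\label{vir}
 \p_tV_R={}&2\|\na u\|_2^2-2\int n\rho\,dx+\|\na\phi\|_2^2\\
 &+O\Big(\Big(\int_{|x|>R}|\na u|^2+|u|^4+n^2+|\na\phi|^2dx\Big)^{1/2}\Big).}
The main term is at least $2(1-B/W_*)\|\na u\|_2^2\gec1$. By precompactness there is therefore $c_0>0$ such that, for all large $R$,
\EQ{\label{mono}\p_tV_R\ge c_0\quad\text{as long as }|c(t)|\le R/2 .}
Splitting the integral of $|u||\na u|$ at $|x-c(t)|=R_0\ge1$, we also have
\EQ{\label{Vbd}
 |V_R|\lec R\big(R_0+\omega(R_0)\|u\|_{L^2(B_{2R}(0))}\big),}
where $\omega(R_0):=\sup_t\|\na u(t)\|_{L^2(|x-c(t)|>R_0)}\to0$ as $R_0\to\I$.

\subsection{Proof of Theorem \ref{thm:rigid}}
We first note that $|c(t)-c(t')|\le C_2$ for $|t-t'|\le1$. Indeed, by continuity of the flow the functions $u(t',\cdot+c(t))$ form a precompact set in $L^4$. So they are uniformly small on distant unit balls.

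Fix a large integer $K$. By Lemma \ref{lem:mass} there are arbitrarily large $R$ with $\fm(8KR)\le2(8K)^{6/13}\fm(R)$. For such $R$, choose a time at which $\fm(8KR)$ is nearly attained. After a space-time translation, we may assume that $c(0)=0$ and
\EQ{\label{total}\|u(0)\|_{L^2(B_{8KR}(0))}\le3(8K)^{6/13}\fm(R),}
where $\fm$ keeps its original values. Let $T:=R\,\fm(R)/(2C_1)$. By \eqref{Lip},
\[
 \|u(t)\|_{L^2(B_{4KR}(0))}\le C_K\fm(R)\qquad(0\le t\le T).
\]
Suppose $|c(t)|\le KR$ on $[0,T]$. Then \eqref{mono} and \eqref{Vbd} for $V_{2KR}$ give
\[
 R\,\fm(R)\le C_KR\big(R_0+\omega(R_0)\fm(R)\big).
\]
Since $\fm(R)\to\I$, this is false if we take $R_0$ large and then $R$ large.

Hence $c$ leaves $B_{KR}(0)$ by time $T$. For $1\le j\le K/6$ there are thus $t_j\in[0,T]$ with $6jR\le|c(t_j)|\le6jR+C_2$. For large $R$, the balls $B_{2R}(c(t_j))$ are disjoint and contained in $B_{8KR}(0)$. By \eqref{Lip} and the choice of $T$,
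\[
 \|u(0)\|_{L^2(B_{2R}(c(t_j)))}\ge\fm(R)-C_1T/R=\fm(R)/2 .
\]
Summing the squares and comparing with \eqref{total}, we get $K\lec K^{12/13}$. This is false for large $K$. \qed

\section{Extinction of the weak limits and scattering}\label{sec:proof}

We can now finish the proof of Theorem \ref{thm:main}. Fix $(f,g)\in\K_B$ with $f\in\dot H^s$ and $0<s<1/2$. It suffices to consider $t\to\I$. Note that $f\in\dot H^{1/2}$, so Section \ref{sec:low} applies.

Let $\Omega\subset\K_B$ be the set of all weak limits of sequences $(u,N)(t_k,\cdot+x_k)$ with $t_k\to\I$. It is weakly compact and invariant under translations. By Theorem \ref{thm:flow} it is invariant under the flow. The free waves $S(t)f$ and $e^{itD}g$ do not contribute to these limits. Hence, uniformly for $(\ti f,\ti g)\in\Omega$, we have $\|S(\tau)\ti f\|_3\lec1$, and Corollary \ref{cor:past} holds with $(\ti f,\ti g)$ in place of $(u^\flat,N^\flat)(t)$. Interpolating with \eqref{pastS},
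\EQ{\label{L4}\|S(\tau)\ti f\|_4\lec\tau^{-1/6}\qquad(\tau>0).}

\subsection{Local decay}
We first show that local smallness of $u$ disperses the potential.

\begin{lem}\label{lem:disp}
For each $\eta>0$ there is $\kappa>0$ with the following properties.

{\rm(i)} If $\|u(t)\|_{\uloc}\le\kappa$ for all large $t$, then $n$ is $\eta$-dispersed on $[T,\I)$ for large $T$.

{\rm(ii)} If a solution $(\ti u,\ti N)$ in $\Omega$ satisfies $\|\ti u(t)\|_{\uloc}\le\kappa$ for $t\le0$, then $\ti n$ is $\eta$-dispersed on $(-\I,0]$.
\end{lem}

\begin{proof}
Approximate $g$ in $L^2$ by a function with Fourier transform in $C_0^\I(\R^4\setminus0)$. This shows that $\re e^{itD}g$ is $\eta/2$-dispersed on $[T,\I)$ for large $T$. For $N^\flat$, \eqref{ends} reduces the sum over frequencies to finitely many $\la$. For each of them, \eqref{pastW} and the Duhamel formula on $[t-\tau,t]$ give
\[
 \|N^\flat_\la(t)\|_\I\le C_\la\tau^{-1/14}+C_{\la,\tau}\sup_{t-\tau\le t'\le t}\|u(t')\|_{\uloc}^2 .
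\]
Here we used that $e^{itD}DP_\la$ has a Schwartz kernel. Choosing $\tau$ large and then $\kappa$ small proves (i). The same argument applied to $\ti N$ proves (ii).
\end{proof}

\begin{lem}\label{lem:gap}
There is $\kappa_0>0$ such that any solution in $\Omega$ with $\|\ti u(t)\|_{\uloc}\le\kappa_0$ for all $t\le0$ has $\ti u\equiv0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:disp} we may assume that $\ti n$ is $\eta$-dispersed on $(-\I,0]$, with $\eta$ as small as we like. For $0<\be<1/2$ let
\[
 \|v\|_{(\be)}:=\sup_{T\ge1}T^{-\be}\|v\|_{L^2([-T,0];L^4)}.
\]
Apply Theorem \ref{thm:lin}(i) in $L^2L^4$ on $[-T,0]$, and use \eqref{L4} for $\ti u(-T)$. This gives $\|\ti u\|_{(1/3)}<\I$.

Let $\T$ be $\T_{\ti n}$ with $I=(-\I,0]$. It is bounded for each norm $\|\cdot\|_{(\be)}$. Indeed, the part of $v$ on $[-2T,0]$ is handled by the Strichartz estimate. For $j\ge1$, the part on $[-2^{j+1}T,-2^jT]$ contributes $O(2^{j(\be-1/2)}T^\be\|v\|_{(\be)})$ on $[-T,0]$, by the $L^{4/3}\to L^4$ dispersive estimate.

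By \eqref{L4}, $S(t+T)\ti u(-T)\to0$ in $L^4$ as $T\to\I$. Hence $\ti u=\T\ti u=\T^2\ti u$ for $t\le0$. Given $T,M\ge1$, split $\ti u$ at time $-MT$. For the later part use that $\T^2$ has norm $\lec\eta$ on $L^2L^4$. For the earlier part use that $\T^2$ is bounded for $\|\cdot\|_{(2/5)}$. This gives
\[
 \|\ti u\|_{(1/3)}\lec(\eta M^{1/3}+M^{-1/15})\|\ti u\|_{(1/3)} .
\]
For large $M$ and small $\eta$ it follows that $\ti u=0$ for $t\le0$. By uniqueness, the Schr\"odinger component of a solution vanishes identically once it vanishes at one time.
\end{proof}

\begin{thm}\label{thm:decay}
$\|u(t)\|_{\uloc}\to0$ as $t\to\I$.
\end{thm}

\begin{proof}
Otherwise $\Omega':=\{(\ti f,\ti g)\in\Omega\mid\ti f\ne0\}$ is nonempty. By Lemma \ref{lem:gap}, the flow and translations move each point of $\Omega'$ into the weakly compact set
\[
 \{(\ti f,\ti g)\in\Omega\mid\|\ti f\|_{L^2(B_1(0))}\ge\kappa_0\}.
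\]
So the minimum of $E_Z$ over $\Omega'$ is attained at a point of this set. Let $(u_c,N_c)$ be the corresponding solution. By minimality and Lemma \ref{lem:var}, a sequence $(u_c,N_c)(t_k,\cdot+x_k)$ converges strongly whenever it converges weakly to a point of $\Omega'$.

We claim that $\inf_{t\le0}\|u_c(t)\|_{\uloc}>0$. Suppose $\|u_c(t_k)\|_{\uloc}\to0$ with $t_k<0$. Let $t_k'\le0$ be the first time after $t_k$ at which this norm equals $\kappa_0$. For suitable $x_k$, a subsequence of $(u_c,N_c)(t_k'+t,\cdot+x_k)$ converges weakly to a solution in $\Omega$ with $\ti u(0)\neq0$. If $t_k'-t_k$ has a bounded subsequence, then $\ti u$ vanishes at some time. Otherwise $\|\ti u(t)\|_{\uloc}\le\kappa_0$ for all $t\le0$. In both cases $\ti u\equiv0$, a contradiction.

Hence we can choose $c(t)$ with $\inf_{t\le0}\|u_c(t)\|_{L^2(B_1(c(t)))}>0$. The orbit of $(u_c,N_c)(t,\cdot+c(t))$ for $t\le0$ is then precompact, and $u_c$ is bounded in $L^3$. After reversing time, this contradicts Theorem \ref{thm:rigid}.
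\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:decay} and Lemma \ref{lem:disp}, Theorem \ref{thm:lin}(i) applies to $n$ on $I=[T,\I)$ for all large $T$. We have $u(T)\in\dot H^s\cap\dot H^1$ by Theorem \ref{thm:flow}, so
\[
 v:=(1-\T_n)^{-1}S(t-T)u(T)\in\dot X .
\]
By \eqref{Tbd} we also have $v\in L^\I\dot H^s$, and hence $v\in L^2_{loc}L^4$. Thus $v=u$ on $I$, by the invertibility of $1-\T_n$ on $L^2L^4$ over bounded subintervals.

Therefore $1_Iu\in\dot X$, which gives $D^{1/2}u\in L^2([0,\I);L^4)$. Since $\|1_{[t,\I)}u\|_{\dot X}\to0$, the estimates \eqref{Tbd} and \eqref{wave} show that
\[
 S(-t)u(t)\to f_+\ \text{ in }\dot H^s\cap\dot H^{3/4},\qquad e^{-itD}N(t)\to g_+\ \text{ in }L^2 .
\]
The first limit also holds weakly in $\dot H^1$. It remains to prove that
\EQ{\label{top}\limsup_{T\to\I}\|\na u(T)\|_2\le\|\na f_+\|_2 .}
We use a linear version of the compactness argument in \cite{BGHN}. For dyadic $k>T$, let $n^k:=P_{\le k}n$, and solve
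\[
 Lv^k=n^kv^k\ \text{ on }[T,k],\qquad v^k(k)=S(k)f_+ .
\]
The potentials $n^k$ are dispersed uniformly in $k$. Since $N$ scatters, $\|n^k-n\|_\cP\to0$ on $I$. Apply Theorem \ref{thm:lin}(i) and \eqref{Tbd} backward in time to the equation $(L-n^k)(v^k-u)=(n^k-n)u$. We obtain
\[
 \|1_{[T,k]}(v^k-u)\|_{\dot X}+\|v^k(T)-u(T)\|_{\dot H^s}\to0 .
\]

As $n^k$ is smooth in $x$, we have $v^k\in C_t\dot H^1$. The quantity
\[
 e_k:=\|\na v^k\|_2^2-\int n^k|v^k|^2dx\ge(1-B/W_*)\|\na v^k\|_2^2
\]
satisfies $\p_te_k=\int(D\im N_{\le k})|v^k|^2dx$. So \eqref{wave} gives
\[
 e_k(T)\le e_k(k)+C\|1_{[T,k]}v^k\|_{\dot X}^2 .
\]
Here $e_k(k)\to\|\na f_+\|_2^2$, because $\|S(k)f_+\|_4\to0$. Consequently $v^k(T)\weakto u(T)$ in $\dot H^1$, and
\[
 \|\na u(T)\|_2^2\le\|\na f_+\|_2^2+\int(n\rho)(T)\,dx+C\|1_{[T,\I)}u\|_{\dot X}^2 .
\]
The last term tends to zero as $T\to\I$. So does the integral, since $\rho$ is bounded in $L^{3/2}\cap L^2$ and $N(T)\to0$ in $L^2+L^3$. This proves \eqref{top}, and with it the theorem. \qed

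\section{A resonant beam beyond the critical exponent}\label{sec:beam}

In this section we prove Theorem \ref{thm:sharp}. Write $x=(x_1,x')$, and let $\De'$ be the Laplacian in $x'\in\R^3$. Fix a small $\de>0$. We write $F\lessapprox t^b$ if $F\le C_\de t^{b+C_0\de}$ with an absolute constant $C_0$.

\subsection{The beam}
The plane wave $\mathsf e:=e^{i(t-x_1)}$ solves both free equations. If $u\approx\sqrt2\al+\mathsf eU$ and $N\approx\sqrt2\,\mathsf eV$ with slowly varying $\al,U,V$, then \eqref{Zak} formally reduces to $i\p_t\al=\De'\al$ and
\EQ{\label{parax}
 (i\p_t+2i\p_1-\De')U=\al V,\qquad(i\p_t+i\p_1-\tfrac12\De')V=\bar\al U .}
For $x_1>0$ we take the explicit solution
\[
 \al:=i\,x_1^{1/2+\de}\prod_{j=2}^4\tau_j^{-1/2}e^{-ix_j^2/(4\tau_j)},\qquad
 \tau_j:=t-\theta_jx_1+ix_1^{1-2\de},
\]
with principal square roots, $\theta_2=\theta_3=\frac12$ and $\theta_4=\frac23\cdot\frac{7+2\de}{6+2\de}$.

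\begin{lem}\label{lem:beam}
There are functions $U,V$ for $t\ge1$, Schwartz in $x$ and supported in $|x_1/t-\frac32|\le\frac1{10}$, which solve \eqref{parax} up to errors $O(t^{-2})$ in $H^1$. Their $L^2$ norms tend to a common positive limit. If $F$ is one of $U,V$, or the product of one of them with $t\al$ or $t\bar\al$, then for $j+k+l\le4$
\EQ{\label{beambd}
 \|\p_t^j\p_1^k\na_{x'}^lF\|_2+t^{5/4}\|\p_t^j\p_1^k\na_{x'}^lF\|_\I\lessapprox t^{-j-k-l/2}.}
\end{lem}

\begin{proof}
Let $\hbar:=t^{-\de}$ and $Y:=x'/\sqrt t$, and define $z$ and $Z$ by $x_1/t=z=\frac32+\hbar^{1/2}Z$. For $|z-\frac32|\le\frac1{10}$ we have $t\al=\hbar^{-1}b(z)e^{i\Phi}\Gamma$, where
\[
 b:=z^{\frac12+\de}\prod_j|1-\theta_jz|^{-\frac12},\quad \Phi:=\sum_jq_j(z)Y_j^2,\quad q_j:=\frac{-1}{4(1-\theta_jz)} .
\]
The factor $\Gamma$ is a smooth function of $(\hbar^2,z,Y)$ for $\hbar^2\ge0$, equal to $1$ at $\hbar=0$. Its derivatives grow at most polynomially in $Y$, and its Taylor coefficients at $(\hbar^2,z)=(0,\frac32)$ are polynomials in $Y$.

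From now on $b$, $q_j$ and their derivatives are evaluated at $z=\frac32$. There the numbers $p_j:=\theta_jz/(1-\theta_jz)$ equal $3,3,-7-2\de$. Hence
\[
 z(\log b)'=\tfrac12+\de+\tfrac12\sum_jp_j=0,\qquad z^2(\log b)''=-\tfrac12-\de+\tfrac12\sum_jp_j^2\ge33 .
\]
So $b'=0$ and $b''>4b$. Also $|q_j|\ge1$ and $q_j'=-4\theta_jq_j^2$.

Substitute $(U,V)=t^{-5/4}\hbar^{-1/4}\operatorname{diag}(e^{i\Phi},1)\Psi(t,Z,Y)$ into \eqref{parax} and expand the coefficients. The system takes the form
\[
 it\p_t\Psi=\sum_{l\ge-2}\hbar^{l/2}H_l\Psi ,
\]
where the $H_l$ are differential operators in $(Z,Y)$ with polynomial coefficients. In terms of the Pauli matrices, $H_{-2}=b\sigma_1$ and $H_{-1}=-\frac i2\sigma_3\p_Z$. With $(\zeta,\eta)$ dual to $(Z,Y)$, the Weyl symbol of $H_0$ is
\[
 \tfrac12b''Z^2\sigma_1-(1-\tfrac\de2)Z\zeta+\operatorname{diag}(r_1,r_2),
\]
where $r_2=-\frac12Y\cdot\eta-\frac12|\eta|^2$ and
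\[
 r_1=\sum_j\big[\tfrac12q_j'Y_j^2-\tfrac12Y_j(\eta_j+2q_jY_j)-(\eta_j+2q_jY_j)^2\big].
\]

We seek $\Psi=e^{-i\Theta(t)}\sum_{k\ge0}\hbar^{k/2}\Psi_k(Z,Y)$ with $t\Theta'=b/\hbar+\omega_0$ and $\omega_0\in\R$. Setting $\Psi_k=0$ for $k<0$, the equation at order $\hbar^{k/2}$ is
\[
 (\omega_0-\tfrac{i\de k}2)\Psi_k=b(\sigma_1-1)\Psi_{k+2}+\sum_{l\ge-1}H_l\Psi_{k-l}\qquad(k\ge-2).
\]
Let $\Psi_k^\pm$ be the components along $(1,\pm1)/\sqrt2$. The minus components of these equations give $\Psi_0^-=0$, and they determine $\Psi_{k+1}^-$ as $-\frac i{4b}\p_Z\Psi_k^+$ plus terms in $\Psi_0,\dots,\Psi_{k-1}$. The plus components then become
\EQ{\label{rec}(H-\omega_0+\tfrac{i\de k}2)\Psi_k^+=\text{terms in }\Psi_0,\dots,\Psi_{k-1}.}
Here $H$ has the Weyl symbol
\[
 \frac{\zeta^2}{8b}-(1-\tfrac\de2)Z\zeta+\frac{b''}2Z^2
 -\sum_j\Big[\tfrac34\eta_j^2+(2q_j+\tfrac12)Y_j\eta_j+\big((2+\theta_j)q_j^2+\tfrac12q_j\big)Y_j^2\Big].
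\]
Each of these four binary quadratic forms is definite, because their discriminants are $(1-\frac\de2)^2-\frac{b''}{4b}<0$ and $\frac14-4q_j^2<0$. So after dilations and multiplication by a quadratic phase, $H$ is diagonal in the Hermite basis, with real eigenvalues. Take for $\Psi_0^+$ an eigenfunction, with eigenvalue $\omega_0$. For $k\ge1$ the operator in \eqref{rec} is invertible on the Schwartz space, since $\de k\neq0$. This determines all $\Psi_k$.

Finally, truncate the series at an order $k>1+2/\de$ and cut off smoothly in $z$ near $\frac32$. The cut-off causes an error $O(\hbar^\I)$. The stated bounds follow from the form of $U$ and $V$.
\end{proof}

\subsection{The approximate solution}
Let $\sum_{T\in2^\Z}\fy(x_1/T)=1$ be a dyadic partition of unity on $x_1>0$, and let $\al^T:=\fy(x_1/T)\al(0,x)$ for $T\ge1$. Then $\al^T=T^{-1}F_T(x_1/T,x'/\sqrt T)$, where each of the finitely many Schwartz seminorms of $F_T$ that we need is $\lessapprox T^0$. Using the Fourier transform in $x_1$ and the dispersive estimate in $x'$, we get for $l\le2$
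\EQ{\label{lens}
 \|\na^lS(t)\al^T\|_2&\lessapprox T^{1/4-l/2},\\
 \LR{t/T}^{3/2}\|\na^lS(t)\al^T\|_\I&\lessapprox T^{-1-l/2},\\
 \|(S(t)-e^{-it\De'})\al^T\|_{H^1}&\lessapprox T^{1/4}\min(1,t/T^2),}
where the losses are powers of $T$. Let $T_0<k$ be large dyadic numbers, and put
\[
 a:=\sqrt2\sum_{T_0\le T\le4k}S(t)\al^T,\qquad a':=\sqrt2\sum_{T_0\le T\le4k}e^{-it\De'}\al^T .
\]
For $T_0\le t\le k$ we have $a'=\sqrt2\al$ on the support of $U$ and $V$. Interpolating and summing \eqref{lens} gives, uniformly in $k$,
\EQ{\label{abd}
 &\|a\|_\I\lessapprox t^{-1},\quad\|\p_ta\|_\I\lessapprox t^{-3/2},\quad\|a-a'\|_{H^1}\lessapprox t^{1/8},\\
 &\|a\|_4\lessapprox t^{-3/8},\quad\|\na a\|_4\lessapprox t^{-3/4},\quad\|a\|_{\dot H^s\cap\dot H^1}\lessapprox T_0^{1/4-s/2}.}
The last bound is where we use $s>1/2$, with $\de$ small depending on $s$. Define
\[
 u^0:=a+\mathsf eU+\tfrac12\bar{\mathsf e}\al\bar V,\qquad N^0:=\sqrt2\,\mathsf eV+\tfrac1{\sqrt2}\bar{\mathsf e}\al\bar U,\qquad n^0:=\re N^0 .
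\]
We claim that on $[T_0,k]$ the errors $R_1:=Lu^0-n^0u^0$ and $R_2:=(i\p_t+D)N^0-D|u^0|^2$ satisfy
\EQ{\label{err}\|R_1\|_{H^1}+\|R_2\|_2\lessapprox t^{-9/8}.}
Indeed, we have $La=0$ and $L(\mathsf eU)=\mathsf e(i\p_t+2i\p_1-\De)U$. Taylor expansion of $|\xi|$ gives, in $L^2$,
\[
 (i\p_t+D)(\mathsf eV)=\mathsf e(i\p_t+i\p_1-\tfrac12\De')V+O(\|\na^3V\|_2).
\]
Thus the leading terms with the factor $\mathsf e$ cancel by Lemma \ref{lem:beam}. Those with the factor $\bar{\mathsf e}$ cancel because $L\bar{\mathsf e}=(i\p_t+D)\bar{\mathsf e}=2\bar{\mathsf e}$. The remaining terms are estimated by \eqref{beambd} and \eqref{abd}. The terms containing $a-a'$ are $\lessapprox t^{1/8}t^{-5/4}$. Also $\|D|a|^2\|_2\lec\|a\|_4\|\na a\|_4\lessapprox t^{-9/8}$. The terms quadratic in $(U,V)$ are $\lessapprox t^{-5/4}$. All others carry an extra derivative or a second factor $\al$, and are $\lessapprox t^{-3/2}$.

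The system \eqref{parax} is linear in $(U,V)$, so we may multiply $(U,V)$ by a small constant. Taking $T_0$ large, we can then make $(u^0,N^0)$ as small as we like in $(\dot H^s\cap\dot H^1)\times L^2$.

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $(u^k,N^k)$ be the $H^\I$ solution equal to $(u^0,N^0)$ at $t=k$. Put $v:=u^k-u^0$, $M:=N^k-N^0$ and $m:=\re M$. Consider the relative energy
\[
 \cH:=\tfrac12\|\na v\|_2^2+\tfrac14\|M\|_2^2-\tfrac12\int n^0|v|^2+2m\re(\overline{u^0}v)+m|v|^2\,dx .
\]
While $(v,M)$ is small in $\E$, we have $\cH\sim\|(v,M)\|_\E^2$. The equations for the difference are
\[
 i\p_tv=-\p_v\cH-R_1,\qquad i\p_tM=-2D\p_M\cH-R_2 .
\]
Hence only the errors and the time dependence of $(u^0,n^0)$ contribute to $\p_t\cH$. We have $\|\p_tu^0\|_\I+\|\p_tn^0\|_\I\lessapprox t^{-5/4}$ and $\|u^0\|_\I\lessapprox t^{-1}$. Together with \eqref{err} and $Lv=(n^0+m)v+mu^0-R_1$, this gives
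\begin{align*}
 |\p_t\cH|&\lessapprox t^{-5/4}(\|v\|_2^2+\cH)+t^{-9/8}\cH^{1/2},\\
 \big|\p_t\|v\|_2\big|&\lessapprox t^{-1}\cH^{1/2}+t^{-9/8}.
\end{align*}
Suppose $\|(v,M)\|_\E\le t^{-1/9}$ on $[t_1,k]\subset[T_0,k]$. Integrating backward from $k$, the second inequality gives $\|v\|_2\lessapprox t^{-1/9}$. The first then gives $\cH\lessapprox t^{-1/9-1/8}$. This improves the assumption if $\de$ is small and $T_0$ is large. So these bounds hold on all of $[T_0,k]$.

In particular $(u^k,N^k)(T_0)$ is small in $(\dot H^s\cap\dot H^1)\times L^2$, uniformly in $k$. Let $(u,N)$ be the solution whose value at $T_0$ is a weak limit of these data. The function $N^0$ does not depend on $k$, so weak continuity of the flow gives
\[
 \|N(t)-\sqrt2\,\mathsf eV(t)\|_2\to0\qquad(t\to\I).
\]
Thus $\|N(t)\|_2$ has a positive limit. Since $\|\na V\|_2\to0$, the Fourier transform of $N(t)$ concentrates at the point $(-1,0,0,0)$, and so $e^{-itD}N(t)\weakto0$. Hence there is no strong limit. A time translation completes the proof. \qed

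\end{document}
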